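# Large Deviations for the Macroscopic Clusters of Percolated Preferential Attachment Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider bond percolation with parameter $p\in(0,1)$ on an affine preferential attachment graph, or a uniform attachment graph, in which each new vertex brings $m\ge2$ edges. We prove a large deviation principle at speed $n$ for the ranked sequence of all cluster sizes divided by $n$. The rate function is given by a discounted control problem with linear coagulation dynamics and a relative entropy running cost. The rate function of the largest cluster is continuous and has a unique zero. Thus both tails decay exponentially for every degree exponent, which for the upper tail confirms a prediction of Jorritsma and Zwart. Below the percolation threshold, a cluster of $xn$ vertices has exponential cost $x^{1/(1-\alpha)+o(1)}n$ as $x\downarrow0$, with an explicit exponent $\alpha\in(0,1/2)$ that varies with $p$.

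## 1. Introduction

Percolation on preferential attachment graphs is a standard model for epidemics and random failures in growing networks. Its typical behavior is well understood: the threshold and the law of large numbers for the largest cluster are known for several versions of the model [7, 11, 13]. Published large deviation results concern local statistics, such as degree counts [10] or neighborhoods in a spatial version [14]. The size of the largest cluster is not a continuous function of such statistics. This paper determines its large deviations, jointly with those of all other macroscopic clusters.

It is useful to compare with static random graphs. For the sparse Erdős–Rényi graph, the largest component satisfies a large deviation principle (LDP) at speed $n$ [17], and so does the collection of all component sizes [3]. There are related results for inhomogeneous graphs with bounded kernels [2] and for the configuration model [6]. Power law degrees can change the picture completely. Jorritsma and Zwart [15] showed that in scale-free graphs with iid weights, an unusually large giant has only polynomially small probability, since a few hubs can produce it. They predicted that the decay is exponential in preferential attachment models. We prove this for the affine model with fixed out-degree, and we identify the rate.

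The rate function also reflects the growth of the graph. In a subcritical Erdős–Rényi graph, the cost of a component of $xn$ vertices is asymptotically linear in $x$. In a growing graph it is cheaper to connect the early vertices and then let their cluster grow. The cost is then a nontrivial power of $x$, which we compute.

A few words on the proofs are in order. We use the relative entropy and weak convergence method of Dupuis and Ellis [12]. The formulation of a rate function as a discounted control problem in reversed logarithmic time is due to Budhiraja and Waterbury [8], who treated reinforced chains on finite sets with strictly positive kernels. Here there are infinitely many cluster types, mass can escape to infinity, and transition probabilities vanish when a type is used up. For the upper bound, we color each large cluster according to its eventual fate, and show that it can be joined at once to a macroscopic cluster of that color at negligible cost. In both bounds, vanishing probabilities are handled by building a small reservoir of all relevant types at an early time, when this is cheap.

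We treat affine attachment rules only. The proofs use the fact that the attractiveness of a cluster is determined by its size and total degree.

### 1.1. Notation

Write $[n]=\{1,\dots,n\}$. For a finite set $E$, $\mathcal P(E)$ is the set of probability vectors on $E$. For $\mu\in\mathcal P(E)$ and $k:E\to[0,\infty)$, let
$$R(\mu\|k)=\sum_e\mu(e)\log\frac{\mu(e)}{k(e)}.$$
This function is jointly convex. Let $\Sigma$ be the set of nonincreasing nonnegative sequences with sum at most $1$. It is compact in the supremum norm $\|\cdot\|$. Decreasing rearrangement is a contraction in this norm.

### 1.2. Description of the Model

Fix an integer $m\ge2$, $p\in(0,1)$ and $a\in(0,1]$. Put
$$\chi=1-a,\qquad b=\chi/m,\qquad p_1=p,\qquad p_0=1-p,\qquad q=p_0\wedge p_1 .$$
The graph $G_1$ is one vertex with $m$ loops, so its in-degree is $m$. Vertex $t+1$ sends $m$ edges, one after another. The $i$-th goes to $u\in[t]$ with probability
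$$\frac{a+b\,d(u)}{t+(i-1)b},\tag{1}$$
where $d(u)$ is the current in-degree of $u$. For $a=(m+\delta)/(2m+\delta)$ with $\delta>-m$, this is attachment proportional to degree plus $\delta$, called model (d) in [13]. The case $a=1$ is uniform attachment.

Each edge is declared open, independently, with probability $p$ when it is created. A *cluster* is a connected component of the open edges. Let $C_1^n\ge C_2^n\ge\cdots$ be the cluster sizes in $G_n$, and let
$$\Theta_n=(C_1^n/n,\,C_2^n/n,\dots)\in\Sigma .$$

A cluster with $k$ vertices and total in-degree $d$, counting closed edges too, has *type* $c=(k,d)$. Types lie in $\mathcal T=\{(k,d)\in\mathbb Z^2:k\ge1,\ d\ge k-1\}$. Put
$$|c|=k+d,\qquad w(c)=ak+bd,\qquad \mathcal T_L=\{c\in\mathcal T:|c|\le L\},\qquad z=(1,m).$$
We call $w(c)$ the *weight* of the cluster. At time $t$ the types sum to $tz$ and the weights sum to $t$.

### 1.3. Statement of Results

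In the control problem, microscopic clusters are recorded by type, and macroscopic clusters are indexed by *colors* $j\in\mathbb N$. A *label* is a type or a color. A *state* is a finitely supported vector
$$X=\big((x_c)_{c\in\mathcal T},\,(g_j)_{j\in\mathbb N}\big),\qquad x_c\in\mathbb R,\quad g_j\in\mathbb R^2 .$$
Its *mass* is $\sum_cx_cc+\sum_jg_j$. The weights of the labels are $W_c(X)=w(c)x_c$ and $W_j(X)=w(g_j)$. The first coordinate of $g_j$ is the *size* of color $j$, and $\Theta(X)$ is the decreasing rearrangement of these sizes.

A *move* $e=((\ell_i,o_i))_{i\le m}$ specifies a label $\ell_i$ and a status $o_i\in\{0,1\}$ for each edge of a new vertex, with $1$ meaning open. It is *admissible* if its open edges do not carry two different colors. The *jump* $\Delta(e)$ of an admissible move is the sum of the following changes of state.

* A closed edge with label $c\in\mathcal T$ replaces one cluster of type $c$ by one of type $c+(0,1)$. A closed edge with color $j$ adds $(0,1)$ to $g_j$.
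* An open edge with label $c\in\mathcal T$ removes one cluster of type $c$.
* Let $\sigma=(1,\sum_io_i)+\sum_{i:\,o_i=1,\,\ell_i\in\mathcal T}\ell_i$. If an open edge has color $j$, add $\sigma$ to $g_j$. Otherwise add one cluster of type $\sigma$.

Every jump has mass $z$. For a law $\mu$ on admissible moves, put $\Delta(\mu)=\sum_e\mu(e)\Delta(e)$. For a state $M\ge0$ define
$$K(M)(e)=\prod_{i=1}^m p_{o_i}W_{\ell_i}(M).$$
The map $K$ is nondecreasing and homogeneous of degree $m$. If $M$ has mass $z$, then $K(M)$ is a probability on the set of all moves.

A *control* is a measurable map $\eta:(0,1]\to\mathcal P(E)$, for some finite set $E$ of admissible moves, whose trajectory
$$X(t)=\int_0^t\Delta(\eta(s))\,ds$$
is nonnegative for all $t$. Write $\Theta(\eta)=\Theta(X(1))$. The cost of the control is
$$\mathcal C(\eta)=\int_0^1R\big(\eta(t)\,\|\,K(X(t)/t)\big)\,dt.$$
With $\check\eta(s)=\eta(e^{-s})$ and $M(s)=e^sX(e^{-s})$, this takes the discounted form
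$$\dot M=M-\Delta(\check\eta),\qquad \mathcal C(\eta)=\int_0^\infty e^{-s}R\big(\check\eta(s)\,\|\,K(M(s))\big)\,ds .$$
We also use controls on an interval $(0,\tau]$. Replacing such a control by $\eta(\tau\,\cdot)$ divides both its terminal state and its cost by $\tau$. We call this *rescaling*.

Define
$$I(\theta)=\lim_{\varepsilon\downarrow0}\,\inf\{\mathcal C(\eta):\|\Theta(\eta)-\theta\|<\varepsilon\},\qquad\theta\in\Sigma.\tag{2}$$

**Theorem 1.** *The function $I$ has compact sublevel sets, and $\{\Theta_n\}$ satisfies an LDP with rate function $I$. That is, for closed $F$ and open $G$ in $\Sigma$,*
$$\limsup_{n\to\infty}\frac1n\log P(\Theta_n\in F)\le-\inf_FI,\qquad \liminf_{n\to\infty}\frac1n\log P(\Theta_n\in G)\ge-\inf_GI .$$

*Proof.* By (2), $I$ is lower semicontinuous on the compact space $\Sigma$. Theorem 7 gives the upper bound for small balls, and a finite covering extends it to closed sets. The lower bound follows from Theorem 9 and (2). ∎

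By contraction, $C_1^n/n$ satisfies an LDP with rate function $I_1(x)=\min\{I(\theta):\theta_1=x\}$. To describe its zero, define
$$\Gamma_c(x)=mp_0\,w(c^-)x_{c^-}+\sum_{i=0}^m\binom mi p_1^ip_0^{m-i}\sum_{(1,i)+c_1+\dots+c_i=c}\ \prod_{h=1}^iw(c_h)x_{c_h}.$$
Here $c^-=c-(0,1)$, and the first term is omitted if $c^-\notin\mathcal T$. The polynomial $\Gamma_c$ involves only types $c'$ with $|c'|<|c|$. Hence the equations
$$(1+mw(c))\,x_c^*=\Gamma_c(x^*),\qquad c\in\mathcal T,\tag{3}$$
determine $x^*$ recursively. Rate equations of this kind go back to [9]. Put $\zeta=1-\sum_{(k,d)\in\mathcal T}k\,x^*_{(k,d)}$.

**Theorem 2.**

(a) *The function $I_1$ is finite and continuous on $[0,1]$. For $x\in(0,1)$,*
$$I_1(x)=\inf\{\mathcal C(\eta):\Theta(\eta)_1=x\}.$$

(b) *The only zero of $I$ is $(\zeta,0,0,\dots)$. In particular, for each $\varepsilon>0$, the probabilities $P(|C_1^n/n-\zeta|\ge\varepsilon)$ and $P(C_2^n\ge\varepsilon n)$ decay exponentially.*

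By part (a), for $x\in(0,1)$ the limit
$$\bar I(x)=-\lim_{n\to\infty}\frac1n\log P(C_1^n\ge xn)=\min_{y\ge x}I_1(y)$$
exists. For $\chi<1/2$ put
$$p_c=\frac{1/2-\chi}{ma+\sqrt{m(m-1)a(a+b)}} .$$
This is the percolation threshold found in [7, 13]. For $\chi\ge1/2$ the threshold is zero [13].

**Theorem 3.** *Suppose $\chi<1/2$ and $p<p_c$. Then*
$$\lim_{x\downarrow0}\frac{\log\bar I(x)}{\log x}=\frac1{1-\alpha},\qquad \alpha=\frac12-\sqrt{\Big(\frac12-\chi-map\Big)^2-m(m-1)a(a+b)p^2}.$$

### 1.4. Examples

**Example 4.**

(a) Let $\theta\in\Sigma$ have finite support and sum $1$. Consider the constant control that picks color $j$ with probability $\theta_j$ and sends $m$ open edges to it. It gives
$$I(\theta)\le m\log(1/p)+(m-1)\sum_j\theta_j\log(1/\theta_j).$$

(b) Let all edges be closed, with independent labels, the label $(1,d)$ having probability $(2m-d)/(m(2m+1))$ for $0\le d<2m$. The trajectory is $x_{(1,d)}(t)=t/(2m+1)$ for $0\le d\le2m$. This control has finite cost and $\Theta(\eta)=0$.

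(c) For uniform attachment with $m=2$, Theorem 3 gives $\alpha=\frac12\big(1-\sqrt{1-8p+8p^2}\big)$. This is the exponent found in [4] for the typical size $n^\alpha$ of the largest subcritical cluster. See [16] for typical sizes in a related model with independent edges.

### 1.5. Organization

Section 2 introduces the control representation and characterizes its limit points. Sections 3 and 4 prove the upper and lower bounds. Theorem 2 is proved in Section 5, and Theorem 3 in Section 6.

## 2. A Stochastic Control Representation

Fix $\theta\in\Sigma$ and $\varepsilon\in(0,1)$, and put
$$A_n=\{\|\Theta_n-\theta\|\le\varepsilon\},\qquad H=\liminf_{n\to\infty}-\frac1n\log P(A_n).$$
Assume $H<\infty$, and restrict $n$ to a subsequence along which $H$ is a limit. Let $J=\lfloor1/\varepsilon\rfloor+1$. Fix $L\ge m+1$ and put $L'=m(L+1)+1$.

Call a cluster *small* if its type is in $\mathcal T_L$, and *large* otherwise. A large cluster of $G_{t+1}$ is *new* if it contains no large cluster of $G_t$. Distinct new clusters, taken at their times of formation, have disjoint vertex sets. In-degrees only increase, so
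$$\text{at most }(m+1)n/L\text{ new clusters appear by time }n.\tag{4}$$

We define two laws on histories up to time $n$ in which the large clusters carry colors from $[J]$.

Under $\tilde P$, the graph has its original law. Each new cluster receives an independent uniform color. Any other large cluster inherits the smallest color among the large clusters of the previous step that it contains.

Under $Q$, the graph history has law $P(\cdot\mid A_n)$, and the colors are determined by $G_n$. Let each cluster of $G_n$ with at least $\varepsilon n$ vertices form a class. Pack the other clusters greedily into classes with between $\varepsilon n$ and $2\varepsilon n$ vertices, the last class possibly being smaller. There are at most $J$ classes, which we number by a fixed rule. Each large cluster, at each time, receives the number of the class that contains it.

This coloring obeys the inheritance rule of $\tilde P$, and clusters of different colors never merge. By (4),
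$$R(Q\|\tilde P)\le-\log P(A_n)+\frac{(m+1)n\log J}{L}.\tag{5}$$

Label small clusters by type and large clusters by color. Let $Z_t$ be the state in which $x_c$ counts the small clusters of type $c$ and $g_j$ is the sum of the types of the clusters of color $j$. For large $n$, the sequences $\Theta(Z_n/n)$ and $\Theta_n$ have the same entries apart from entries at most $2\varepsilon$. Hence
$$\|\Theta(Z_n/n)-\theta\|\le3\varepsilon\qquad Q\text{-a.s.}\tag{6}$$

Let $e_t$ be the move made by vertex $t+1$. Let $\mu_t$ and $K_t$ be its conditional laws, given the colored history up to time $t$, under $Q$ and $\tilde P$ respectively. Then $\mu_t$ is supported on the set $E$ of admissible moves with labels in $\mathcal T_L\cup[J]$. By (1),
$$K_t=K(Z_t/t)+O(1/t),\tag{7}$$
uniformly over histories.

For a type $c$ and a color $j$, let $T_{c,j}$ be the change of state that removes one cluster of type $c$ and adds $c$ to $g_j$. Call a step a *collision* if two of its edges hit the same small cluster. Let $Y_{c,j}(t)$ count the new clusters of type $c$ and color $j$ formed by time $t$ in steps that are not collisions. Only $c\in\mathcal T_{L'}\setminus\mathcal T_L$ can occur. Sums over $(c,j)$ below run over these types and $j\in[J]$.

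**Lemma 5.** *We have*
$$\limsup_{n\to\infty}E_Q\Big[\frac1n\sum_{t<n}R(\mu_t\|K_t)\Big]\le H+\frac{(m+1)\log J}L.\tag{8}$$
*Moreover,*
$$Z_t=\sum_{s<t}\Delta(\mu_s)+\sum_{c,j}Y_{c,j}(t)\,T_{c,j}+r_t,\qquad E_Q\max_{t\le n}\|r_t\|=o(n).\tag{9}$$

*Proof.* The chain rule for relative entropy and its monotonicity under maps give $E_Q\sum_tR(\mu_t\|K_t)\le R(Q\|\tilde P)$. So (8) follows from (5).

Under $Q$, a step that is not a collision changes the state by $\Delta(e_t)$, plus $T_{c,j}$ for each new cluster of type $c$ and color $j$. A collision changes the state by a bounded amount. The martingale $\sum_{s<t}(\Delta(e_s)-\Delta(\mu_s))$ has bounded increments, so its expected maximum is $O(\sqrt n)$.

It remains to bound the number $D_n$ of collisions. Under $\tilde P$, step $t$ is a collision with conditional probability at most $m^2(L+1)/t$. Thus, for $\lambda>0$,
$$\log E_{\tilde P}\,e^{\lambda D_n}\le e^\lambda m^2(L+1)(1+\log n).$$
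The entropy inequality gives $\lambda E_QD_n\le R(Q\|\tilde P)+O(\log n)$. Since $R(Q\|\tilde P)=O(n)$ and $\lambda$ is arbitrary, $E_QD_n=o(n)$. ∎

### 2.1. Compactness and Limit Points

**Lemma 6.** *There are a measurable map $\mu:(0,1]\to\mathcal P(E)$ and bounded measurable functions $y_{c,j}\ge0$ such that*
$$Z(t)=\int_0^t\Big[\Delta(\mu(s))+\sum_{c,j}y_{c,j}(s)T_{c,j}\Big]ds$$
*is nonnegative, $\|\Theta(Z(1))-\theta\|\le3\varepsilon$, and*
$$\int_0^1\sum_{c,j}y_{c,j}(t)\,dt\le\frac{m+1}L,\qquad \int_0^1R\big(\mu(t)\|K(Z(t)/t)\big)\,dt\le H+\frac{(m+1)\log J}L .$$

*Proof.* The sum in (8) is nonnegative. So Lemma 5 lets us choose, for each $n$, one history in the support of $Q$ such that $\max_t\|r_t\|=o(n)$ and (8) holds without the expectation.

For these histories, put $\mu^n(s)=\mu_{\lfloor ns\rfloor}$ and $K^n(s)=K_{\lfloor ns\rfloor}$ for $1/n\le s<1$. For $s<1/n$, let both equal a fixed element of $\mathcal P(E)$. The processes $Z_t$ and $Y_{c,j}(t)$ have bounded increments. Along a subsequence, $Z_{\lfloor ns\rfloor}/n$ and $Y_{c,j}(\lfloor ns\rfloor)/n$ therefore converge uniformly to Lipschitz functions $Z(s)$ and $\int_0^sy_{c,j}$. Along a further subsequence, the measures $\mu^n(s)\,ds$ converge weakly to some $\mu(s)\,ds$.

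The equation for $Z$ follows from (9), and the next two assertions from (6) and (4). By (7), $K^n(s)\to K(Z(s)/s)$ for every $s\in(0,1)$. The last assertion now follows from the joint lower semicontinuity of relative entropy, applied to $\mu^n(s)\,ds$ and $K^n(s)\,ds$. ∎

## 3. Large Deviation Upper Bound

**Theorem 7.** *For $\theta\in\Sigma$ and $\varepsilon\in(0,1)$,*
$$\liminf_{n\to\infty}-\frac1n\log P(\|\Theta_n-\theta\|\le\varepsilon)\ \ge\ \inf\{\mathcal C(\eta):\|\Theta(\eta)-\theta\|<4\varepsilon\}.$$

The path in Lemma 6 is not the trajectory of a control, because it contains the transfers $T_{c,j}$. We shall carry out each transfer by an extra move. These moves have finite cost only if clusters of the types concerned are available, and the next lemma provides them.

### 3.1. A Reservoir

**Lemma 8.** *For all $L,J\ge1$ there is a list of $N$ admissible moves, with $J<N\le L^3+J$ and labels in $\mathcal T_L\cup[J]$, that has the following properties.*

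(i) *The sum $V$ of the jumps has $x_c=1$ for $c\in\mathcal T_L$, $x_c=0$ for all other types, and $g_j\ge z$ for $j\in[J]$.*

(ii) *Each move has at most one label in $\mathcal T$. If there is one, it is the type of the cluster produced by the preceding move.*

*Proof.* One cluster of type $(k,d)$ is built in three stages.

1. Send $m$ closed edges to color $1$. This creates a cluster of type $(1,0)$.
2. For $i=1,\dots,k-1$, send one open edge to type $(i,i-1)$ and $m-1$ closed edges to color $1$.
3. For $i=k-1,\dots,d-1$, send one closed edge to type $(k,i)$ and $m-1$ open edges to color $1$. Since $m\ge2$, the new vertex joins color $1$.

This takes $d+1\le L$ moves, and there are at most $L^2$ types to build. Finally, for each $j\in[J]$, send $m$ open edges to color $j$. ∎

Let $\eta^\circ$ be the empirical law of this list, and let $M^\circ=\Delta(\eta^\circ)=V/N$. Then
$$W_\ell(M^\circ)\ge\frac aN\quad\text{for }\ell\in\mathcal T_L\cup[J],\qquad R(\eta^\circ\|K(M^\circ))\le m\log\frac N{aq}.\tag{10}$$

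### 3.2. Proof of Theorem 7

We may assume $H<\infty$. Take $\mu$, $y_{c,j}$ and $Z$ from Lemma 6, and apply Lemma 8 with $(L',J)$. As $L\to\infty$ with $J$ fixed, $\log N=O(\log L)$.

Let $e_{c,j}$ be the move with one open edge to type $c$ and $m-1$ open edges to color $j$. Its jump is $T_{c,j}$ together with the addition of $z$ to $g_j$. Put
$$y=\sum_{c,j}y_{c,j},\qquad\tau(t)=\frac1L+t+\int_0^ty(s)\,ds .$$
The map $\tau$ is bi-Lipschitz, and $t\le\tau(t)\le t+(m+2)/L$. Define $\eta$ on $(0,\tau(1)]$ by $\eta=\eta^\circ$ on $(0,1/L]$ and
$$\eta(\tau(t))=\frac{\mu(t)+\sum_{c,j}y_{c,j}(t)\,\delta_{e_{c,j}}}{1+y(t)},\qquad0<t\le1 .$$
Its trajectory satisfies $X(s)=sM^\circ$ for $s\le1/L$, and
$$X(\tau(t))\ge M^\circ/L+Z(t).\tag{11}$$
In particular, $\eta$ is a control.

Write $K'(t)=K\big(X(\tau(t))/\tau(t)\big)$. By (10) and (11),
$$K'(t)\ge\Big(\frac t{\tau(t)}\Big)^mK(Z(t)/t),\qquad K'(t)(e_{c,j})\ge\Big(\frac{pa}{NL\,\tau(1)}\Big)^m .$$
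The moves $e_{c,j}$ do not belong to $E$, and $\tau'=1+y$. So the cost of $\eta$ on $(0,\tau(1)]$ is at most
$$\int_0^1R\big(\mu(t)\|K(Z(t)/t)\big)dt+m\int_0^1\log\Big(1+\frac{m+2}{Lt}\Big)dt+\frac{m(m+1)}L\log\frac{NL\,\tau(1)}{pa}+\frac mL\log\frac N{aq}.$$
By Lemma 6, this is at most $H+O(L^{-1}\log L)$.

Since $\tau(1)\ge1$, rescaling does not increase the cost. The state $X(\tau(1))-Z(1)$ is nonnegative and has mass $(\tau(1)-1)z$. Hence, after rescaling, each color size differs from its value in $Z(1)$ by at most $(m+2)/L$. For large $L$ the rescaled control therefore satisfies $\|\Theta(\eta)-\theta\|<4\varepsilon$. Letting $L\to\infty$ completes the proof. ∎

## 4. Large Deviation Lower Bound

**Theorem 9.** *For every control $\eta$ and every $\varepsilon>0$,*
$$\liminf_{n\to\infty}\frac1n\log P(\|\Theta_n-\Theta(\eta)\|<\varepsilon)\ge-\mathcal C(\eta).$$

Let $\eta$ take values in $\mathcal P(E)$ and have trajectory $X$. Choose $L$ and $J$ so that every label used and every type created by a move in $E$ lies in $\mathcal T_L\cup[J]$. Let $N$ be as in Lemma 8. Fix $\kappa\in(0,\varepsilon)$, and put $n_1=\lfloor n/(1+\kappa)\rfloor$ and $n_0=n-n_1$.

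### 4.1. Preliminary Steps

*Step 1: Seeding the colors.* Require that the vertices $2,\dots,J+1$ send only closed edges, all to vertex $1$. This event has a positive probability that does not depend on $n$. From then on, the cluster of vertex $j+1$ has color $j$, vertex $1$ has no label, and every other cluster is labeled by its type.

A step *performs* the move $e$ if its edges have the labels and statuses prescribed by $e$, and the edges with labels in $\mathcal T$ hit distinct clusters. As long as admissible moves are performed, each color is a single cluster, and each step changes the state by the jump of its move. Since $w(c)\le L$ on $\mathcal T_L$, the probability of performing $e\in E$ from state $Z$ at time $t$ is at least
$$\prod_{i=1}^m p_{o_i}\frac{(W_{\ell_i}(Z)-mL)_+}{t+1}.\tag{12}$$

*Step 2: Filling the reservoir.* Write $n_0-J-1=rN+r'$ with $0\le r'<N$. Perform the list of Lemma 8 $r$ times. Then perform $r'$ times the move with $m$ open edges to color $1$.

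Suppose that $i$ repetitions of the list have been completed. By Lemma 8, each label needed in the next repetition, or in the final $r'$ moves, has weight at least $a(i+1)$. The total weight is at most $3N(i+1)$, and no move has two labels in $\mathcal T$. So Step 2 succeeds with probability at least
$$\big(aq/(3N)\big)^{mn_0}.\tag{13}$$
At its end, every label in $\mathcal T_L\cup[J]$ has weight at least $ar$, and $r/n_1\to\kappa/N$.

### 4.2. Constructing the Control Sequence

For $i\in[n_1]$, let $\eta_i$ be the average of $\eta$ over $S_i=((i-1)/n_1,\,i/n_1]$. Let $Q$ be the law of independent moves $e_1,\dots,e_{n_1}$ with $e_i\sim\eta_i$. Define
$$\mathcal G=\Big\{\max_{i\le n_1}\Big\|\sum_{h\le i}\Delta(e_h)-n_1X(i/n_1)\Big\|\le n^{2/3}\Big\}.$$
Kolmogorov's inequality gives $Q(\mathcal G)\to1$. Put
$$K_\kappa(s)(e)=\prod_{i=1}^mp_{o_i}\frac{W_{\ell_i}(X(s))+a\kappa/(2N)}{s+2\kappa},\qquad e\in E,$$
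and let $k_i$ be the average of $K_\kappa$ over $S_i$. The numbers $k_i(e)$ are bounded above and away from zero, uniformly in $n$. Also,
$$K_\kappa(s)\ge\Big(\frac s{s+2\kappa}\Big)^mK(X(s)/s)\quad\text{on }E .$$
Joint convexity therefore gives
$$\frac1{n_1}\sum_{i\le n_1}R(\eta_i\|k_i)\le\mathcal C(\eta)+m\int_0^1\log(1+2\kappa/s)\,ds.\tag{14}$$

### 4.3. Proof of Theorem 9

Fix a sequence in $\mathcal G$. Suppose that Steps 1 and 2 and the first $i-1$ moves of the sequence have been performed. For large $n$, every label $\ell\in\mathcal T_L\cup[J]$ and every $s\in S_i$, the current state satisfies
$$W_\ell(Z)-mL\ge n_1\Big(W_\ell(X(s))+\frac{a\kappa}{2N}\Big),$$
and $n_0+i\le n_1(s+2\kappa)$. By (12), the next move is performed with probability at least $k_i(e_i)$.

Given Steps 1 and 2, the probability of performing some sequence in $\mathcal G$ is therefore at least
$$E_Q\Big[1_{\mathcal G}\exp\Big(-\sum_{i\le n_1}\log\frac{\eta_i(e_i)}{k_i(e_i)}\Big)\Big].$$
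The summands are independent, with means $R(\eta_i\|k_i)$ and uniformly bounded variances. By Chebyshev's inequality, the expectation is at least $\exp\big(-\sum_iR(\eta_i\|k_i)-o(n)\big)$.

On this event, all uncolored clusters have at most $L$ vertices. The size of color $j$, divided by $n$, differs from its size in $X(1)$ by at most $\kappa+o(1)$. Thus $\|\Theta_n-\Theta(\eta)\|<\varepsilon$ for large $n$. By (13) and (14), the lower limit in the theorem is at least
$$-\mathcal C(\eta)-m\int_0^1\log(1+2\kappa/s)\,ds-m\kappa\log\frac{3N}{aq}.$$
Let $\kappa\downarrow0$. ∎

## 5. Properties of the Rate Function

### 5.1. Proof of Theorem 2(a)

Let $\mathcal J(x)=\inf\{\mathcal C(\eta):\Theta(\eta)_1=x\}$ for $x\in[0,1]$. By compactness of $\Sigma$,
$$I_1(x)=\lim_{\varepsilon\downarrow0}\ \inf_{|y-x|<\varepsilon}\mathcal J(y).\tag{15}$$
Example 4 shows that $\mathcal J(0)$ and $\mathcal J(1)$ are finite. Consider a control whose largest color, say color $1$, has terminal size $x$.

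First extend it to $(0,1+h]$ by the move with $m$ open edges to color $1$. At time $1+s$ this color has weight at least $s$. So the added cost is at most
$$\omega(h)=m\int_0^h\log\frac{1+s}{ps}\,ds .$$
After rescaling, the largest size is $(x+h)/(1+h)$. Hence
$$\mathcal J(y)\le\mathcal J(x)+\omega\Big(\frac{y-x}{1-y}\Big),\qquad0\le x<y<1.\tag{16}$$

Next, for $0<y<x$, extend the control instead to $(0,x/y]$ by the move with $m$ closed edges to color $1$. The sizes of the colors do not change, and color $1$ has weight at least $ax$. Rescaling gives
$$\mathcal J(y)\le\mathcal J(x)+m\Big(1-\frac yx\Big)\log\frac1{ap_0y},\qquad0<y<x\le1.\tag{17}$$

By (16) and (17), $\mathcal J$ is finite and continuous on $(0,1)$, so it equals $I_1$ there. Applying (16) along a sequence $x\to0$ that realizes (15) gives $\limsup_{y\downarrow0}\mathcal J(y)\le I_1(0)$. Likewise (17) gives $\limsup_{y\uparrow1}\mathcal J(y)\le I_1(1)$. Together with lower semicontinuity, this proves continuity at the endpoints. ∎

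### 5.2. Typical Cluster Counts

Let $\Delta_c(e)$ be the $x_c$-coordinate of the jump. Its definition makes sense for inadmissible moves too, and $|\Delta_c|\le m+1$. If $M=(x,g)\ge0$ has mass $z$, then
$$\sum_eK(M)(e)\Delta_c(e)=F_c(x):=\Gamma_c(x)-mw(c)x_c.\tag{18}$$
Let $N_c(t)$ be the number of clusters of type $c$ in $G_t$.

**Lemma 10.** *Fix $L$.*

(a) *Let $x^n_c$, $c\in\mathcal T_L$, be $(m+1)$-Lipschitz functions on $[0,1]$ with $0\le x_c^n(t)\le t$. Suppose that*
$$\sup_{t\le1}\Big|x^n_c(t)-\int_0^tF_c(x^n(s)/s)\,ds\Big|\to0\quad\text{for all }c\in\mathcal T_L .$$
*Then $x_c^n(t)\to tx_c^*$ uniformly in $t$.*

(b) *For each $\rho>0$ there is $c_0>0$ such that, for all large $n$,*
$$P\Big(\max_{c\in\mathcal T_L}|N_c(n)/n-x_c^*|>\rho\Big)\le e^{-c_0n}.$$

*Proof.* (a) By dominated convergence, every uniform limit point solves the integral equations exactly. Hence
$$x_c(t)=\int_0^t(s/t)^{mw(c)}\,\Gamma_c(x(s)/s)\,ds .$$
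Induction on $|c|$ and (3) give $x_c(t)=tx_c^*$. The Arzelà–Ascoli theorem completes the proof.

(b) Two edges of vertex $t+1$ hit the same cluster with type in $\mathcal T_L$ with probability $O(1/t)$. So, by (1), the increment of $N_c$ has conditional mean $F_c(N(t)/t)+O(1/t)$. Interpolate the values $N_c(t)/n$ linearly at the points $t/n$, with $N_c(0)=0$. The error in (a) is then at most $O(n^{-1}\log n)$ plus $n^{-1}$ times the maximum modulus of a martingale with bounded increments. By (a), a deviation larger than $\rho$ requires an error of at least some $\rho'>0$. The maximal form of Azuma's inequality gives the result. ∎

### 5.3. Proof of Theorem 2(b)

By Theorem 1, $I$ has a zero. It suffices to show that $\mathcal C(\eta^n)\to0$ implies $\Theta(\eta^n)\to(\zeta,0,\dots)$. Let $X^n=(x^n,g^n)$ be the trajectories. Pinsker's inequality gives
$$\int_0^1\big\|\eta^n(t)-K(X^n(t)/t)\big\|_1\,dt\to0.\tag{19}$$
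By (18) and Lemma 10(a), $x^n_c(t)\to tx_c^*$ uniformly, for each $c$. Hence $\sum_cx_c^*c\le z$, and the color sizes at time $1$ sum to at most $\zeta+o(1)$. This settles the case $\zeta=0$.

Suppose $\zeta>0$. We must show that one color has size at least $\zeta-o(1)$. Put
$$\gamma=1-\sum_cw(c)x^*_c\ \ge\ a\zeta>0 .$$
Fix $L\ge4$. In the state $X^n(t)/t$, let $B$ be the total weight of the types outside $\mathcal T_L$, and let $W_j$ be the weight of color $j$. Put $U=B+\sum_jW_j$.

Consider the linear functional $\varphi(X)=\sum_c(|c|\wedge L)x_c$. Every admissible move has $\varphi(\Delta(e))\le m+1$. Call a move *merging* if its first two edges are open, neither of their labels is in $\mathcal T_L$, and the first label is a type. An admissible merging move has $\varphi(\Delta(e))\le m+1-L$. Since $\varphi(X^n(1))\ge0$,
$$\int_0^1\eta^n(t)(\text{merging moves})\,dt\le\frac{m+1}L .$$

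Under $K(X^n(t)/t)$, merging moves have probability $p^2BU$. Inadmissible moves have probability at least $p^2\sum_{i\ne j}W_iW_j$, whereas $\eta^n$ gives them no mass. Moreover,
$$U\big(U-\max_jW_j\big)\le U^2-\sum_jW_j^2\le2BU+\sum_{i\ne j}W_iW_j .$$
It follows from (19) that
$$\limsup_{n\to\infty}\int_0^1U\big(U-\max_jW_j\big)\,dt\le\frac{2(m+1)}{p^2L}.$$

For large $n$ we have $U\ge\gamma/2$ on $[1/2,1]$. So there is a time $t_n\in[1-L^{-1/2},1]$ at which $U-\max_jW_j\le CL^{-1/2}$, with $C$ independent of $L$. Size is at most weight divided by $a$. The heaviest color at time $t_n$ therefore has size at least
$$t_n\zeta-CL^{-1/2}/a-o(1).$$
Color sizes do not decrease in time, and $L$ is arbitrary. This completes the proof. ∎

## 6. The Subcritical Exponent

Throughout this section $\chi<1/2$ and $p<p_c$. Then $\chi+map<\alpha<1/2$. Theorem 3 follows from Lemmas 11 and 13 on letting $\beta\to\alpha$.

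### 6.1. A Lower Bound on the Cost

The next proof combines a tree-graph bound in the spirit of [1] with power-law test functions. The two-type operator that appears is the mean offspring operator studied in [13].

**Lemma 11.** *For $\beta\in(\alpha,1/2)$ there is $c>0$ such that $\bar I(x)\ge cx^{1/(1-\beta)}$ for all small $x$.*

*Proof.* Let $\varepsilon>0$ be small and put $n_0=\lceil\varepsilon n\rceil$. Call the vertices in $(n_0,n]$ *young*. Constants below do not depend on $\varepsilon$, and $n$ is large.

*Step 1: Conditional independence.* We use the Pólya urn representation of [5]. For $b>0$, let $\psi_1=1$, and let $\psi_u\sim\mathrm{Beta}(a/b,(u-a)/b)$, $u\ge2$, be independent. Given $\psi$, the edges are independent, and each edge of $v$ goes to $u<v$ with probability
$$\psi_u\prod_{u<i<v}(1-\psi_i).$$
Indeed, the edges of later vertices that land in $[u]$ choose between $u$ and $[u-1]$ according to a Pólya urn with initial weights $a$ and $u-a$ and increment $b$. These urns are independent.

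Write $\psi_u=V_u/(V_u+V_u')$ with independent gamma variables of shapes $a/b$ and $(u-a)/b$, and put $\xi_u=bV_u/a$. For $b=0$, put $\psi_u=1/u$ and $\xi_u=1$. In both cases the $\xi_u$ are iid with some finite exponential moment, and
$$E\xi=1,\qquad E\xi^2=1+b/a,\qquad E\psi_u=a/u,\qquad E\psi_u^2\le u^{-2}\quad(u\ge2).$$

Fix a small $\rho\in(0,\log2)$. Let $\mathcal G$ be the event that
$$\psi_u\le e^\rho a\xi_u/u\quad(n_0<u\le n),\qquad\prod_{u<i<v}(1-\psi_i)\le e^\rho(u/v)^a\quad(n_0\le u<v\le n).$$
Then $P(\mathcal G^c)\le e^{-cn_0}$. For the first condition, apply a Chernoff bound to $\{V_u'<e^{-\rho}u/b\}$. For the second, use $1-\psi\le e^{-\psi}$ and the lower tail bound for sums of independent nonnegative variables:
$$P\Big(\sum_{u<i<v}(\psi_i-E\psi_i)\le-\frac\rho2\Big)\le\exp\Big(-\frac{\rho^2}{8\sum_{i>n_0}E\psi_i^2}\Big)\le e^{-\rho^2n_0/8}.$$

Put $p'=e^{2\rho}p$. On $\mathcal G$, a given edge of a young vertex $v$ is open and goes to a given young vertex $u<v$ with conditional probability at most $\xi_u\pi(v,u)$, where
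$$\pi(v,u)=p'a\,u^{-\chi}v^{\chi-1}.$$
It goes to $[n_0]$ with conditional probability at most $2(n_0/v)^a$.

*Step 2: Marked trees.* Call the $m$ outgoing edges of a vertex its *slots*. A *marked tree* is a rooted tree on young vertices together with two further pieces of data:

* for each tree edge, a slot of its younger endpoint, no slot being used twice;
* a set of marked vertices that contains every vertex without children.

For $\lambda>0$, the *value* of a marked tree is
$$\lambda^{\#\text{marks}}\prod_{\text{edges }u<v}\pi(v,u)\prod_{\text{vertices }u}E\xi^{k(u)},$$
where $k(u)$ is the number of tree edges whose older endpoint is $u$. Let $A_v$ be the total value of the trees rooted at $v$ that avoid one given slot of $v$. Let $B_v$ be the total value of all trees rooted at $v$, computed with $k(v)+1$ in place of $k(v)$. Put
$$O_v=\sum_{n_0<u<v}\pi(v,u)B_u,\qquad Y_v=m\sum_{v<u\le n}\pi(u,v)A_u .$$
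Remove the root, and ignore the requirement that the resulting subtrees be disjoint. This gives
$$A_v\le(1+\lambda)(1+O_v)^{m-1}E e^{\xi Y_v}-1,\qquad B_v\le(1+\lambda)(1+O_v)^mE\big[\xi e^{\xi Y_v}\big]-1.\tag{20}$$
The same inequalities hold with trees of height at most $h$ on the left and of height less than $h$ on the right.

Let $f_v=(n_0/v)^\beta$. Suppose that $A_u\le Af_u$ and $B_u\le Bf_u$ for all $u$. Comparison with integrals gives $O_v\le\sigma_1Bf_v$ and $Y_v\le\sigma_2Af_v$, where
$$\sigma_1=\frac{p'a}{1-\chi-\beta},\qquad\sigma_2=\frac{mp'a}{\beta-\chi}.$$
The linear part of (20) acts on $(A,B)$ through the matrix
$$T=\begin{pmatrix}\sigma_2&(m-1)\sigma_1\\(1+b/a)\sigma_2&m\sigma_1\end{pmatrix}.$$
For $p'=p$ we have $m\sigma_1<1$, and direct calculation gives
$$(\beta-\chi)(1-\chi-\beta)\det(\mathrm{Id}-T)=\big(\tfrac12-\alpha\big)^2-\big(\tfrac12-\beta\big)^2>0 .$$
So $T$ has spectral radius less than $1$, and this persists for small $\rho$.

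Take for $(A,B)$ a sufficiently small positive eigenvector of $T$. By Taylor expansion, there is $c_1\in(0,1)$ such that the right sides of (20) are at most $Af_v$ and $Bf_v$ whenever $\lambda\le c_1f_v$. Choose $\lambda=c_1\varepsilon^\beta$. Induction on the height gives
$$A_v\le Af_v,\qquad B_v\le Bf_v\qquad\text{for all young }v .$$

*Step 3: Exponential moments.* Let $\mathcal D$ be the set of young vertices joined to $[n_0]$ by an open path. We have $(1+\lambda)^{|\mathcal D|}=\sum_{F\subset\mathcal D}\lambda^{|F|}$. For each $F$, a minimal set of open edges joining $F$ to $[n_0]$ consists of disjoint marked trees whose marks form $F$, together with one edge from each root to $[n_0]$. Steps 1 and 2 and the independence of the $\xi_u$ give
$$E\big[1_{\mathcal G}(1+\lambda)^{|\mathcal D|}\big]\le\exp\Big(2m\sum_{n_0<v\le n}(n_0/v)^aA_v\Big)\le e^{Cn_0},$$
since $a+\beta>1$.

Let $\mathcal D_v$ be the cluster of $v$ in the subgraph on the young vertices. The same expansion and the inequality $E\xi^k\le E\xi^{k+1}$ give $E[1_{\mathcal G}(1+\lambda)^{|\mathcal D_v|}]\le1+B$. Every cluster is contained in $[n_0]\cup\mathcal D$ or equals some $\mathcal D_v$. Hence
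$$P(C_1^n\ge n_0+yn)\le e^{-cn_0}+(1+\lambda)^{-yn}\big(e^{Cn_0}+n(1+B)\big).$$
Take $y=2(C+1)\varepsilon^{1-\beta}/c_1$ and use $\log(1+\lambda)\ge\lambda/2$. This gives $\bar I(C'\varepsilon^{1-\beta})\ge c'\varepsilon$ for suitable constants and all small $\varepsilon$. ∎

### 6.2. An Upper Bound on the Cost

Lemma 11 and Theorem 2(b) show that $\zeta=0$. Put $S=\sum_cw(c)^2x_c^*\in(0,\infty]$.

**Lemma 12.** *We have $\sum_cw(c)x_c^*=1$ and*
$$\chi+map+m(m-1)p^2(S+b)\ge\alpha.\tag{21}$$

*Proof.* Let $\gamma=1-\sum_cw(c)x_c^*$, which is nonnegative by Section 5.3. Let $e$ be a random move with independent labels and statuses. Each label equals $c$ with probability $w(c)x_c^*$ and color $1$ with probability $\gamma$. Each edge is open with probability $p$. Then (3) says that $x_c^*=E\Delta_c(e)$.

The sum $\sum_{(k,d)\in\mathcal T_L}k\,\Delta_{(k,d)}(e)$ is at most $1$, and it is at most $0$ if the first edge is open and has color $1$. Taking expectations and letting $L\to\infty$ gives $1-\zeta\le1-p\gamma$. Thus $\gamma=0$.

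For (21) we may assume $S<\infty$. Put $w_i=w(\ell_i)$, so that $Ew_i=S$. For $r>0$ let $\phi(u)=u\,(u\wedge r)$. Summing $x_c^*=E\Delta_c(e)$ against $\phi(w(c))$ gives
$$\sum_c\phi(w(c))x_c^*=E\Big[\sum_{o_i=0}\big(\phi(w_i+b)-\phi(w_i)\big)+\phi\Big(a+\sum_{o_i=1}(w_i+b)\Big)-\sum_{o_i=1}\phi(w_i)\Big].$$
All terms are integrable, and the integrand is nonnegative because $\phi$ is superadditive. Letting $r\to\infty$, Fatou's lemma gives
$$S\ge m(2bS+b^2)+a^2+2map(S+b)+m(m-1)p^2(S+b)^2 .$$
In terms of $s=m(m-1)p^2(S+b)$, this reads
$$s^2-2\big(\tfrac12-\chi-map\big)s+m(m-1)a(a+b)p^2\le0 .$$
The smaller root of this quadratic is $\alpha-\chi-map$, and (21) follows. ∎

**Lemma 13.** *For $\beta\in(0,\alpha)$ there is $C<\infty$ such that $\bar I(x)\le Cx^{1/(1-\beta)}$ for all small $x$.*

*Proof.* Let $W_t$ be the weight of the cluster of vertex $1$ at time $t$, and let
$$\mathcal G_t=\Big\{\max_{c\in\mathcal T_L}|N_c(t)/t-x_c^*|\le\rho\Big\}.$$
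Suppose $W_t>L$. Consider the steps in which one edge, say the $i$-th, hits this cluster, and the other edges hit distinct clusters of types $c_h\in\mathcal T_L$. Such a step increases $W_t$ by
$$b+o_i\Big(a+\sum_{h\ne i}o_h\big(w(c_h)+b\big)\Big).$$
For given $i$ and $(c_h)$, its conditional probability is at least
$$\frac{W_t}{t+1}\prod_{h\ne i}\frac{w(c_h)(N_{c_h}(t)-m)_+}{t+1}.$$
Sum over $i$ and the types, and average over the statuses. By Lemma 12, we can fix $L$ large and then $\rho$ small so that, for all large $t$,
$$E[W_{t+1}\mid\text{history up to }t]\ge(1+\beta/t)W_t\quad\text{on }\mathcal G_t\cap\{W_t>L\}.\tag{22}$$

Let $n_0=\lceil\varepsilon n\rceil$, and let $\mathcal B$ be the event that the first edge of each of the vertices $2,\dots,n_0$ is open. Then $P(\mathcal B)\ge p^{n_0}$, and $W_{n_0}=n_0$ on $\mathcal B$. With $c_0$ from Lemma 10(b), fix an integer $A\ge1$ such that $c_0A\ge1+\log(1/p)$. Let $\tau$ be the first time $t\ge An_0$ at which $\mathcal G_t$ fails. Then
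$$P(\tau<\infty\mid\mathcal B)=O(e^{-n_0}).$$

Let $\varepsilon<1/(4A)$, $n'=\lfloor n/2\rfloor$ and $\Pi_t=\prod_{An_0\le s<t}(1+\beta/s)$. By (22), given $\mathcal B$, the process $W_{t\wedge\tau}/\Pi_{t\wedge\tau}$, $t\ge An_0$, is a submartingale. Since $W_t\le t$,
$$n_0\le\frac{E[W_{n'}\mid\mathcal B]}{\Pi_{n'}}+O(ne^{-n_0}).$$
As $\Pi_{n'}\to(2A\varepsilon)^{-\beta}$, we obtain $E[W_{n'}\mid\mathcal B]\ge c_2\varepsilon^{1-\beta}n$ for large $n$, with $c_2$ independent of $\varepsilon$.

Each vertex in $(n',n]$ joins the cluster of vertex $1$ with conditional probability at least $pW_{n'}/n$. Put $x=pc_2\varepsilon^{1-\beta}/4$. Then $E[C_1^n/n\mid\mathcal B]\ge2x$. Since $C_1^n\le n$, this gives $P(C_1^n\ge xn\mid\mathcal B)\ge x$. Therefore $\bar I(x)\le\varepsilon\log(1/p)$, which proves the lemma. ∎
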